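# Representations of the Canonical Commutation Relations of Arbitrary Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florig and Summers constructed representations of the canonical commutation relations by adding square-integrable functions of the free field to its generators. For perturbations of finite degree they gave Hilbert–Schmidt criteria for quasi-equivalence with Fock, coherent and quasifree representations. We solve these equivalence problems without restriction on the degree. We show that the Hilbert–Schmidt criterion then fails, and replace it by a sequence of Gaussian integrals $\Gamma_k$ modelled on the Gowers norms. An irreducible representation in this class is equivalent to one of degree at most $n$ exactly when $\Gamma_{n+2}>0$. The coherent and Fock cases need no irreducibility. In the quasifree case we remove that hypothesis as well, by a criterion involving three copies of the representation, which also applies to every regular factor representation of the canonical commutation relations.

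## I. Introduction

The canonical commutation relations (CCR)
$$[q_j,p_k]=i\delta_{jk},\qquad [q_j,q_k]=[p_j,p_k]=0$$
have, in Weyl form, only one regular irreducible representation when there are finitely many degrees of freedom. For infinitely many there are uncountably many, and any new construction raises the question whether it gives anything inequivalent to the familiar ones. For linear canonical transformations of the Fock representation, Shale [24] answered this by a Hilbert–Schmidt condition. Araki and Yamagami [3] did the same for arbitrary quasifree representations.

Quadratic transformations were studied by Proksch, Reents and Summers [22], and polynomial ones by Robinson [23]. Florig and Summers [11] introduced the class $\mathcal L_{CCR}$ of all canonical transformations
$$q_k\mapsto q_k,\qquad p_k\mapsto p_k+\lambda_k(q_1,q_2,\dots),\tag{1.1}$$
with $\lambda_k$ square-integrable for the Gaussian vacuum measure, together with their coherent shifts. Each is described by a linear map $\Lambda$ from test functions to functions of the field, and yields a representation $\pi_\Lambda$. For $\Lambda$ of *finite degree* they proved the following.

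* $\pi_\Lambda$ is quasi-equivalent to the Fock representation if and only if $\Lambda$ is Hilbert–Schmidt [11, Theorem 5.6].
* Suppose that $\pi_\Lambda$ and the representation given by the linear part of $\Lambda$ are both irreducible. Then $\pi_\Lambda$ is quasi-equivalent to a quasifree representation if and only if the part of $\Lambda$ of degree at least two is Hilbert–Schmidt [11, Theorem 5.10].

They also treated pure quasifree states without irreducibility [11, Theorem 5.7], again in finite degree. They left arbitrary degree open, and we know of no later treatment of it.

The Hilbert–Schmidt criterion does not extend. We construct a compact $\Lambda$ such that $\pi_{t\Lambda}$ is a Fock representation exactly for integer $t$, so no norm of $\Lambda$ can decide the question. Instead we attach to $\Lambda$ numbers $\Gamma_k\in[0,1]$, each a decreasing limit of explicit Gaussian integrals. For the transformations (1.1), $\pi_\Lambda$ is equivalent to a representation of the type on the left if and only if the condition on the right holds:
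$$\begin{aligned}
&(\textit{Fock}) &&\Gamma_1>0,\\
&(\textit{coherent}) &&\Gamma_2>0,\\
&(\textit{quasifree}) &&\Gamma_3>0,\\
&(\textit{degree at most } n)\qquad &&\Gamma_{n+2}>0 .
\end{aligned}$$
In finite degree these conditions reduce to Hilbert–Schmidt conditions. The first line is a variant of Chaiken's number operator criterion [7]. The others are of a different kind, since no comparison representation is given in advance and one has to be produced.

Chapter II fixes the setting and defines the $\Gamma_k$. It uses the description of representations by cocycles over a measure, which goes back to Araki [2]. Chapter III proves a dimension-free inverse theorem for a Gaussian version of the Gowers norms [13] (Theorem 3.2). Results of this type are known for finite vector spaces [1], for compact groups and ergodic systems [9], and for Euclidean space of fixed dimension [9][19]. Our proof uses hypercontractivity and a rotation between two copies of the Gaussian space, a device familiar from Popa's malleable deformations [20].

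Chapter IV contains the main result, Theorem 4.1.1, and its consequences for representations, Theorems 4.2.2–4.2.4. The first step of its proof is an analogue of the cocycles of finite type in [15][4]. The counterexample is Proposition 4.2.5.

Chapter V treats quasifree representations, pure or not. The irreducible case is Theorem 5.5. General elements of $\mathcal L_{CCR}$ can give reducible representations, and then $\Gamma_3>0$ is not necessary, even in degree two (Proposition 5.7). Theorem 5.4 gives a necessary and sufficient condition with no hypothesis on degree, domain or irreducibility. It is a version, up to quasi-equivalence, of Kac's characterization of the normal law [17].

The proof of Theorem 5.4 needs a stability estimate for that characterization which is uniform in the number of modes. A dimension-dependent estimate is due to Cuesta [8]. For pure states, a uniform local estimate is due to Girardi et al. [12], and global ones were obtained recently in [6][16][25]. We need mixed states, and give a short proof based on the local estimate.

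One limitation should be stated. When we compare $\pi_\Lambda$ with representations of degree at most $n$, these have the same domain and the same position and momentum variables as $\pi_\Lambda$. For $n\ge1$ the necessity of $\Gamma_{n+2}>0$ is proved for irreducible $\pi_\Lambda$, and for $n\geq 2$ we offer no substitute in the reducible case.

## II. Notation and General Setting

We follow the conventions of [11]. Let $V$ be a separable infinite-dimensional real Hilbert space, and let $H=V\oplus JV$ with
$$\sigma(v+Jh,v'+Jh')=\langle v,h'\rangle-\langle h,v'\rangle .$$
For a nondegenerate symplectic space $D$, the algebra $\mathcal A(D)$ is generated by unitaries with $W(f)W(g)=e^{-i\sigma(f,g)/2}W(f+g)$. We abbreviate $\pi(W(f))$ to $\pi(f)$, and call $\pi$ regular if each map $t\mapsto\pi(tf)$ is strongly continuous.

The Fock representation acts on $L^2(Q,d\mu)$, with vacuum $\Omega=1$. Here $x(v)$, $v\in V$, is a centered Gaussian variable of variance $\|v\|^2/2$, and
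$$e^{i\Phi(v)}=e^{ix(v)},\qquad (e^{i\Phi(Jh)}\psi)(x)=e^{-x(h)-\|h\|^2/2}\,\psi(x+h).$$
The derivative in the direction $h$ is $\partial_h=\sqrt2\,a(h)$. Let $P_m$ be the projection onto the $m$-particle space. Let $\mathcal P_n$ be the space of real functions in the range of $P_0+\dots+P_n$, with $\mathcal P_{-1}=\{0\}$. A *phase* is a measurable function of modulus one. Equalities of functions hold almost everywhere.

A coherent representation has the form $f\mapsto e^{il(f)}e^{i\Phi(f)}$, with $l$ a real linear functional. A state $\varphi$ is quasifree if $\varphi(W(f))=e^{il(f)-s(f,f)/4}$, with $l$ linear and $s$ a real symmetric bilinear form. Its GNS representation $\pi_\varphi$ is then called quasifree.

Let $D_0$ be a dense subspace of $V$. In Chapters II and IV the letters $F,F'$ denote finite-dimensional subspaces of $D_0$, and limits in $F$ are taken along inclusion. We split $x=x_F+x_{F^\perp}$, and write $\mathbb E_F$ for integration over the $F$-components. Two elementary facts will be used often, also on finite powers of $Q$.

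* A function which is independent of $x_F$ for every $F$ is constant.
* If $Y$ and $Y^F$ both have law $\mu$ and have the same $F$-component, then for $g\in L^2$
$$\|g(Y)-g(Y^F)\|_2\le 2\|g-\mathbb E(g\mid x_F)\|_2\longrightarrow0 .\tag{2.1}$$

A *form* on $D_0$ is a linear map $\lambda$ from $D_0$ to the real functions in $L^2(Q,d\mu)$ such that $\partial_hP_m\lambda(h')=\partial_{h'}P_m\lambda(h)$ for all $h,h',m$. It has degree at most $n$ if its range lies in $\mathcal P_n$.

A form has, for each $F$, a *potential*: a real $G_F\in L^2$ with $\partial_hG_F=\lambda(h)$ for $h\in F$. Indeed, if $(e_j)$ is an orthonormal basis of $F$ and $N_F=\sum a^*(e_j)a(e_j)$, one can take $G_F=2^{-1/2}\sum_jN_F^{-1}a^*(e_j)\lambda(e_j)$. This potential lies in $\mathcal P_{n+1}$ if $\lambda$ has degree at most $n$. Potentials are unique up to functions of $x_{F^\perp}$. We put
$$u_F=e^{iG_F}.$$
For $F\subset F'$, the quotient $u_{F'}/u_F$ is independent of $x_F$.

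We recall the description of $\mathcal L_{CCR}$ from [11, Proposition 3.1.3, Theorems 3.1.5 and 3.2.2]. An element $\Lambda$ has a dense domain $D\subset H$. Put $D_0=\{h: v+Jh\in D\text{ for some }v\in V\}$. Then
$$\Lambda(v+Jh)=\lambda(h)+\ell(v+Jh),$$
where $\lambda$ is a form on $D_0$ and $\ell$ is a real linear functional on $D$. Every such pair occurs. The formula
$$\hat\pi_\lambda(v+Jh)=\bar u_F\,e^{i\Phi(v+Jh)}\,u_F\qquad(h\in F)$$
defines a regular irreducible representation over $\hat D=V\oplus JD_0=D+V$, and
$$\pi_\Lambda(f)=e^{i\ell(f)}\hat\pi_\lambda(f)\qquad(f\in D).\tag{2.2}$$
The degree of $\Lambda$ is that of $\lambda$, constants counting as degree zero.

We call $\Lambda$ *split* if $D=\hat D$ and $\Lambda$ vanishes on $V$, as in (1.1). In that case we take $\ell=0$, and $\pi_\Lambda$ is irreducible.

A form is *pure gauge* if there is a phase $u$ such that $\bar uu_F$ is independent of $x_F$ for every $F$. If $\lambda-\lambda'$ is pure gauge, then $\hat\pi_\lambda=\bar u\,\hat\pi_{\lambda'}u$.

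Now fix $k\ge1$. Let $\mathbf y=(y,y_1^0,y_1^1,\dots,y_k^0,y_k^1)$ and $z$ consist of independent variables of law $\mu$. For $\alpha\in\{0,1\}^k$, put $|\alpha|=\sum\alpha_j$ and
$$X_\alpha=(k+1)^{-1/2}\big(y+y_1^{\alpha_1}+\dots+y_k^{\alpha_k}\big).$$
Each vertex $X_\alpha$ has law $\mu$. Two vertices whose indices differ in $j$ places have correlation $1-j/(k+1)$. For a real function $g$ and a phase $u$, define
$$\Delta g=\sum_\alpha(-1)^{|\alpha|}g(X_\alpha),\qquad \Box u=\prod_\alpha u(X_\alpha)^{(-1)^{|\alpha|}} .$$
Define $\Box_Fu$ in the same way, with $X_\alpha$ replaced by $(X_\alpha)_F+z_{F^\perp}$. Multiplying $u$ by a function of $x_{F^\perp}$ does not change $\Box_Fu$.

**Definition 2.1.** For a form $\lambda$, let
$$\Gamma_k(\lambda)=\inf_F\ \mathbb E\,\Box_Fe^{iG_F}.$$

The next lemma shows that these integrals are positive and decrease with $F$. For $k\geq2$, adding constants to $\lambda$ does not affect them, and we also write $\Gamma_k(\Lambda)$.

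**Lemma 2.2.** (i) *If $g\in\mathcal P_{k-1}$, then $\Delta g=0$ and $\Box e^{ig}=\Box_Fe^{ig}=1$. If $g\in L^2$ is real and orthogonal to $\mathcal P_{k-1}$, then*
$$\|\Delta g\|_2^2\ge 2^kk!\,(k+1)^{-k}\|g\|_2^2 .$$

(ii) *For every phase $u$, $\Box_Fu\to\Box u$ in $L^2$. For $F\subset F'$,*
$$0<\mathbb E\,\Box u\le\mathbb E\,\Box_{F'}u\le\mathbb E\,\Box_Fu .$$

*Proof.* Mehler's formula gives $\|\Delta g\|_2^2=2^k\sum_mp_m\|P_mg\|_2^2$, where
$$p_m=\sum_{j=0}^k(-1)^j\binom kj\Big(1-\frac j{k+1}\Big)^m .$$
This is the probability that $m$ uniform draws from $\{0,\dots,k\}$ include each of $1,\dots,k$. It vanishes for $m<k$ and is at least $k!(k+1)^{-k}$ for $m\ge k$. The assertion about $\Box_F$ follows by applying this on $F$ with $z$ fixed.

The convergence in (ii) follows from (2.1). For the inequalities we use the Gowers–Cauchy–Schwarz inequality [14, Appendix B]. For phases $U_\alpha$ on a product of $k$ probability spaces, put
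$$[(U_\alpha)]=\mathbb E\prod_\alpha U_\alpha(t_1^{\alpha_1},\dots,t_k^{\alpha_k})^{(-1)^{|\alpha|}},$$
and write $[U]$ when all $U_\alpha$ equal $U$. The inequality states that $[U]\ge0$ and
$$|[(U_\alpha)]|\le\prod_\alpha[U_\alpha]^{2^{-k}}\le2^{-k}\sum_\alpha[U_\alpha].$$

Apply it to $\Box_{F'}u$ in the variables $(y_j^i)_F$, with all other variables fixed. The $F^\perp$-component of each vertex has the law of $z_{F^\perp}$, so each $[U_\alpha]$ has expectation $\mathbb E\,\Box_Fu$. This proves the last inequality, and the middle one follows in the limit.

Finally, fix only $y$, and take $U_\alpha=1$ for $\alpha\neq0$. This gives $\mathbb E\,\Box u\ge\mathbb E\,|\mathbb E(u(X_0)\mid y)|^{2^k}$. The right side is positive, because $\mathbb E(u(X_0)\mid y)=\sum_m(k+1)^{-m/2}(P_mu)(y)$ is not zero. ∎

## III. Polynomial Phases on $Q$-Space

We show that a phase with $\Box u$ close to $1$ is close to the exponential of a polynomial. With arguments taken in $(-\pi,\pi]$, let $d(u,u')=\|\arg(u/u')\|_2$. This is a metric equivalent to the $L^2$-distance. Put
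$$\epsilon(u)=\inf_{S\in\mathcal P_{k-1}}d(u,e^{iS}),\qquad \delta(u)=d(\Box u,1).$$
Both are unchanged when $u$ is multiplied by an element of $e^{i\mathcal P_{k-1}}$. All constants in this chapter depend only on $k$, so the results also hold on $Q\times Q$. We begin with a local estimate.

**Lemma 3.1.** *There are $A_k,\epsilon_k>0$ with the following property. Let $g$ be real, with $|g|\le\pi$ and $\|g\|_2\le\epsilon_k$, and let $S$ be its orthogonal projection onto $\mathcal P_{k-1}$. Then*
$$\|g-S\|_2\le A_k\,\delta(e^{ig})+\tfrac12\|g\|_2 .$$

*Proof.* Put $\kappa=1/(2k+1)$. Distinct vertices have correlation $r\in[0,k/(k+1)]$. Nelson's hypercontractive inequality [18] therefore gives, for measurable $E\subset Q$ and $\alpha\ne\alpha'$,
$$\operatorname{Prob}(X_\alpha\in E,\ X_{\alpha'}\in E)\le\mu(E)^{2/(1+r)}\le\mu(E)^{1+\kappa}.\tag{3.1}$$
Take $E=\{|g|>2^{-k}\}$, so that $\mu(E)\le4^k\|g\|_2^2$. Let $B$ be the event that at least two vertices lie in $E$. Then $\operatorname{Prob}(B)\le C\|g\|_2^{2+2\kappa}$.

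Outside $B$ we have $|\Delta g|\le\pi+1$, and hence $|\Delta g|\le2|\arg e^{i\Delta g}|$. On $B$ we have $|\Delta g|\le2^k\pi$. Thus
$$\|\Delta g\|_2\le2\,\delta(e^{ig})+C'\|g\|_2^{1+\kappa}.$$
By Lemma 2.2(i), the left side dominates a fixed multiple of $\|g-S\|_2$. It remains to choose $\epsilon_k$ small. ∎

A deformation removes the smallness assumption.

**Theorem 3.2.** *There is a constant $C_k$ such that every phase satisfies $\epsilon(u)\le C_k\,\delta(u)$. If $\Box u=1$, then $u=e^{iS}$ for some $S\in\mathcal P_{k-1}$.*

*Proof.* Apply Lemma 3.1 to $g=\arg(ue^{-iS})$, with $S$ nearly optimal. This shows that
$$\epsilon(u)<\epsilon_k\quad\Longrightarrow\quad\epsilon(u)\le2A_k\,\delta(u).\tag{3.2}$$
Since $\epsilon(u)\le\pi$ always, we may assume that $4A_k\delta(u)<\epsilon_k$. On $Q\times Q$ consider the phases
$$w_\theta(x,x')=\frac{u(x)}{u(x\cos\theta+x'\sin\theta)},\qquad0\le\theta\le\frac\pi2 .$$
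They depend continuously on $\theta$ in $L^2$, and $w_0=1$. The function $\Box w_\theta$ is a quotient of two functions, each distributed as $\Box u$. Hence $\delta(w_\theta)\le2\delta(u)$.

By (3.2), the continuous function $\theta\mapsto\epsilon(w_\theta)$ takes no value in $(4A_k\delta(u),\epsilon_k)$. It vanishes at $0$, so $\epsilon(w_{\pi/2})\le4A_k\delta(u)$. Now $w_{\pi/2}=u(x)/u(x')$, and almost every section $S(\cdot,x')$ of an element of $\mathcal P_{k-1}(Q\times Q)$ lies in $\mathcal P_{k-1}(Q)$. Fixing a suitable $x'$ gives $\epsilon(u)\le4A_k\delta(u)$.

If $\delta(u)=0$, we may thus assume that $u=e^{ig_0}$ with $|g_0|\le\pi$ and $\|g_0\|_2\le\epsilon_k$. Let $S_n$ be the projection of $g_n$ onto $\mathcal P_{k-1}$, and put $g_{n+1}=\arg e^{i(g_n-S_n)}$. Lemma 3.1 gives $\|S_n\|_2\le\|g_n\|_2\le2^{-n}\epsilon_k$. Therefore $u=\exp(i\sum_nS_n)$. ∎

**Corollary 3.3.** *The set $\{\Box u: u\text{ a phase}\}$ is closed in $L^2$.*

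*Proof.* Suppose $d(\Box u_n,\Psi)\le2^{-n}$. Then $\delta(u_{n+1}/u_n)\le2^{1-n}$. By Theorem 3.2 we can multiply the $u_n$ successively by elements of $e^{i\mathcal P_{k-1}}$ so that $\sum d(u_{n+1},u_n)<\infty$. This does not change $\Box u_n$, so the limit $u$ satisfies $\Box u=\Psi$. ∎

## IV. Canonical Transformations of Arbitrary Degree

In Section 4.1 we determine which forms are polynomial up to gauge. Section 4.2 translates the answer into statements about representations.

### 4.1 Reduction to Finite Degree

**Theorem 4.1.1.** *Let $\lambda$ be a form on $D_0$ and let $k\ge1$. Then $\Gamma_k(\lambda)>0$ if and only if there is a form $\lambda'$ on $D_0$, of degree at most $k-2$, such that $\lambda-\lambda'$ is pure gauge. In particular, $\Gamma_1(\lambda)>0$ if and only if $\lambda$ is pure gauge.*

*Proof.* Suppose that $\lambda-\lambda'$ is pure gauge, with phase $u$. The potentials of $\lambda'$ can be taken in $\mathcal P_{k-1}$, so $\Box_Fu_F=\Box_Fu$. Lemma 2.2 gives $\Gamma_k(\lambda)=\mathbb E\,\Box u>0$.

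Conversely, assume that $\Gamma_k(\lambda)>0$. We proceed in three steps.

*Step 1. There is a phase $\Psi$ on $Q^{2k+1}$ such that $\Psi/\Box u_F$ is independent of $\mathbf y_F$ for every $F$.*

On $L^2(Q^{2k+1})$, the operator
$$E_F=(\Box u_F)\,\mathbb E_F\,(\Box u_F)^{-1}$$
is the projection onto the functions whose quotient by $\Box u_F$ is independent of $\mathbf y_F$. These projections decrease with $F$. For $F'\supset F$, the quotient $\Box_{F'}u_{F'}/\Box_{F'}u_F$ is a phase independent of $\mathbf y_F$. Hence
$$\Gamma_k(\lambda)\le\mathbb E\,\Box_{F'}u_{F'}\le\mathbb E\,\big|\mathbb E_F\Box_{F'}u_F\big| .$$
Letting $F'$ increase, we obtain
$$\Gamma_k(\lambda)\le\mathbb E\,|\mathbb E_F\Box u_F|\le\|E_F1\|_2 .$$
The strong limit of the $E_F$ is therefore not zero. Let $\Psi\neq0$ lie in its range. Then $|\Psi|$ is independent of every $\mathbf y_F$, hence constant, and we normalize it to $1$.

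*Step 2. After multiplication by a constant, $\Psi=\Box u$ for some phase $u$.*

Introduce further independent variables $y_1^2,\dots,y_k^2$. For a phase $\Xi$ on $Q^{2k+1}$, put
$$\Sigma\,\Xi=\prod_\alpha\Xi\big(y,y_1^{\alpha_1},y_1^2,\dots,y_k^{\alpha_k},y_k^2\big)^{(-1)^{|\alpha|}} .$$
The map $\Sigma$ is multiplicative and $L^2$-continuous. If $\Xi$ does not depend on some $y_j^0$, then $\Sigma\,\Xi=1$. This applies to every function of a single vertex $X_\alpha$ with $\alpha\ne0$. So, for arbitrary phases $g_\alpha$ on $Q$,
$$\Sigma\prod_\alpha g_\alpha(X_\alpha)^{(-1)^{|\alpha|}}=\Box g_0 .\tag{4.1}$$

Write $\Psi=\Theta_F\,\Box u_F$, where $\Theta_F$ depends only on $\mathbf y_{F^\perp}$. By (4.1), $\Sigma\Psi/\Psi=\Sigma\Theta_F/\Theta_F$. This is independent of the $F$-components for every $F$, so it is a constant. As $\Sigma$ maps constants to $1$, we may multiply $\Psi$ by that constant and assume $\Sigma\Psi=\Psi$.

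Let $\mathbf z$ be an independent copy of $\mathbf y$, and put $\Psi_{F,\mathbf z}(\mathbf y)=\Psi(\mathbf y_F+\mathbf z_{F^\perp})$. For almost every $\mathbf z$, this function is the constant $\Theta_F(\mathbf z)$ times a product of the kind in (4.1), with
$$g_\alpha(x)=u_F\big(x_F+X_\alpha(\mathbf z)_{F^\perp}\big).$$
Thus $\Sigma\Psi_{F,\mathbf z}=\Box g_0$. By (2.1), $F$ and $\mathbf z$ can be chosen to make $\Psi_{F,\mathbf z}$ arbitrarily close to $\Psi$. So $\Psi=\Sigma\Psi$ is a limit of functions of the form $\Box g$, and Corollary 3.3 applies.

*Step 3. Construction of $\lambda'$.*

Put $w_F=\bar uu_F$. By Steps 1 and 2, $\Box w_F$ is independent of $\mathbf y_F$. The phase
$$\tilde w(x,x')=\frac{w_F(x)}{w_F(x'_F+x_{F^\perp})}$$
on $Q\times Q$ therefore satisfies $\Box\tilde w=1$. By Theorem 3.2 it lies in $e^{i\mathcal P_{k-1}}$. Fixing $x'$, we find $S_F\in\mathcal P_{k-1}$ such that $w_Fe^{-iS_F}$ is independent of $x_F$.

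Let $F\subset F'$. For almost every $x_{F^\perp}$, the function $S_{F'}-S_F$ is a polynomial in $x_F$, and $e^{i(S_{F'}-S_F)}$ is constant in $x_F$. The polynomial is therefore constant. Consequently
$$\lambda'(h)=\partial_hS_F\qquad(h\in F)$$
is well defined on all of $D_0$. It is a form of degree at most $k-2$, with potentials $S_F$. Since $\bar ue^{i(G_F-S_F)}$ is independent of $x_F$, the difference $\lambda-\lambda'$ is pure gauge. ∎

In finite degree the condition takes a familiar shape. We call a form Hilbert–Schmidt if it extends to a Hilbert–Schmidt operator on $V$.

**Corollary 4.1.2.** *If $\sum_{m\ge k-1}P_m\lambda$ is Hilbert–Schmidt, then $\Gamma_k(\lambda)>0$. The converse holds if $\lambda$ has finite degree.*

*Proof.* For the first statement it suffices to show that a Hilbert–Schmidt form is pure gauge. Normalize its potentials by $\mathbb E_FG_F=0$. Then $G_F=(1-\mathbb E_F)G_{F'}$ for $F\subset F'$, and
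$$\|G_F\|_2^2\le\|N_F^{1/2}G_F\|_2^2\le\tfrac12\|\lambda\|_{HS}^2 .$$
So $G_F$ converges in $L^2$ to some $G$, and $u=e^{iG}$ is the required phase.

For the converse, take $\lambda'$ from Theorem 4.1.1. The form $\lambda-\lambda'$ has finite degree, and its split representation is a Fock representation. It is Hilbert–Schmidt by [11, Theorem 5.6], quoted in Chapter I. Now apply $\sum_{m\ge k-1}P_m$. ∎

### 4.2 Equivalence of the Representations

We first record a convenient sufficient condition for $\Gamma_k>0$.

**Lemma 4.2.1.** *Let $k\ge2$, let $u$ be a phase, and put $w_F=\bar uu_F$. Suppose that $w_F(\cdot+h)/w_F\in e^{i\mathcal P_{k-2}}$ for all $F$ and all $h\in F$. Then $\Gamma_k(\lambda)>0$.*

*Proof.* Taking a difference along a vector of $V$ lowers the degree of a polynomial. So every $k$-fold multiplicative difference of $w_F$ along vectors of $F$ equals $1$. By Fubini's theorem $\Box_Fw_F=1$. Hence $\Gamma_k(\lambda)=\mathbb E\,\Box u>0$. ∎

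**Theorem 4.2.2.** *Let $\Lambda,\Lambda'\in\mathcal L_{CCR}$ be split, with the same domain. Then $\pi_\Lambda$ and $\pi_{\Lambda'}$ are unitarily equivalent if and only if $\Gamma_1(\lambda-\lambda')>0$. In particular, $\pi_\Lambda$ is a Fock representation if and only if $\Gamma_1(\lambda)>0$.*

*Proof.* A unitary intertwiner commutes with all $e^{ix(v)}$, so it is multiplication by a phase $u$. It intertwines the operators belonging to $JF$ exactly when $\bar ue^{i(G_F-G_F')}$ is invariant under translation by $F$. Thus equivalence means that $\lambda-\lambda'$ is pure gauge, and Theorem 4.1.1 applies. ∎

From now on the domain is arbitrary.

**Theorem 4.2.3.** *Let $\Lambda\in\mathcal L_{CCR}$ and $n\ge0$. If $\Gamma_{n+2}(\Lambda)>0$, then $\pi_\Lambda$ is unitarily equivalent to $\pi_{\Lambda'}$ for some $\Lambda'\in\mathcal L_{CCR}$ with the same domain and of degree at most $n$. If $\pi_\Lambda$ is irreducible, the converse holds.*

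*Proof.* The first assertion follows from Theorem 4.1.1 and (2.2).

For the converse, let $U\pi_\Lambda U^*=\pi_{\Lambda'}$. In both representations, conjugation by $e^{ix(v)}$ multiplies the operator belonging to $f$ by $e^{i\sigma(f,v)}$. By irreducibility, $Ue^{ix(v)}U^*$ is a scalar multiple of $e^{ix(v)}$. The scalar is a continuous character of $V$, so it equals $e^{i\langle a,v\rangle}$ for some $a\in V$. Hence $e^{-i\Phi(Ja)}U$ commutes with all $e^{ix(v)}$ and is multiplication by a phase $u$.

It follows that $u\pi_\Lambda\bar u=\pi_{\Lambda''}$, where $\lambda''(h)=\lambda'(h)(\cdot-a)$ and $\ell''$ is some linear functional. The form $\lambda''$ has degree at most $n$. For $f=v+Jh\in D$ with $h\in F$, the intertwining relation reads
$$\frac{(\bar uu_F)(x+h)}{(\bar uu_F)(x)}=\exp i\Big(G''_F(x+h)-G''_F(x)+\ell''(f)-\ell(f)\Big).$$
The right side lies in $e^{i\mathcal P_n}$, so Lemma 4.2.1 gives $\Gamma_{n+2}(\Lambda)>0$. ∎

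For $n=0$, irreducibility need not be assumed.

**Theorem 4.2.4.** *Let $\Lambda\in\mathcal L_{CCR}$ be arbitrary.*

(i) *$\pi_\Lambda$ is quasi-equivalent to a coherent representation of $\mathcal A(D)$ if and only if $\Gamma_2(\Lambda)>0$.*

(ii) *$\pi_\Lambda$ is quasi-equivalent to the Fock representation of $\mathcal A(D)$ if and only if $\Gamma_2(\Lambda)>0$ and $\langle\Omega,\pi_\Lambda(f)\Omega\rangle\to1$ as $\|f\|\to0$ in $D$.*

*In both cases the equivalence is unitary.*

*Proof.* Representations of degree zero are the coherent ones, and these are irreducible because $D$ is dense. So (i) follows from Theorem 4.2.3 once we show that quasi-equivalence with a coherent representation forces $\pi_\Lambda$ to be irreducible.

Changing $\ell$, we may assume that $\pi_\Lambda$ is a multiple of the Fock representation. It then extends to a strongly continuous Weyl system $\tilde W$ over $H$, contained in $\mathcal M=\pi_\Lambda(\mathcal A(D))''$. By continuity,
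$$e^{ix(v)}\tilde W(f)e^{-ix(v)}=e^{i\sigma(f,v)}\tilde W(f)\qquad(v\in V,\ f\in H).$$
Hence $\tilde W(v)e^{-ix(v)}$ commutes with $\mathcal M$ and with all $e^{ix(v')}$. It is a scalar, since $\hat\pi_\lambda$ is irreducible. So $\mathcal M$ contains every $e^{ix(v)}$, and therefore the whole range of $\hat\pi_\lambda$. This proves (i).

If $\pi_\Lambda$ is equivalent to $e^{il(f)}e^{i\Phi(f)}$, then $\langle\Omega,\pi_\Lambda(f)\Omega\rangle=e^{il(f)}\langle\psi,e^{i\Phi(f)}\psi\rangle$ for some unit vector $\psi$. This tends to $1$ as $\|f\|\to0$ exactly when $l$ is bounded. Boundedness of $l$ is also the condition for the coherent representation to be equivalent to the Fock representation [11, Lemma 5.8]. ∎

The following example shows that finite degree is essential in [11, Theorem 5.6]. It also shows that no condition invariant under scaling can replace the Hilbert–Schmidt condition.

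**Proposition 4.2.5.** *There is a split $\Lambda\in\mathcal L_{CCR}$ whose closure lies in every Schatten class of exponent $p>2$, is not Hilbert–Schmidt, and has the following properties. For $t\in\mathbb Z$, $\pi_{t\Lambda}$ is a Fock representation. For $t\notin\mathbb Z$, $\Gamma_k(t\lambda)=0$ for all $k$, so $\pi_{t\Lambda}$ is equivalent to no representation of finite degree.*

*Proof.* Let $D_0$ be the span of an orthonormal basis $(e_j)_{j\ge3}$ of $V$, and put $x_j=x(e_j)$. Define $a_j$ by $\mu(|x_j|>a_j)=1/j$, and set
$$b_j=(\log j)^{-2},\qquad g_j(s)=2\pi\min\Big\{1,\frac{(|s|-a_j)_+}{b_j}\Big\},\qquad\lambda(e_j)=g_j'(x_j).$$
The Gaussian density at $a_j$ is $O(j^{-1}\sqrt{\log j})$. Hence
$$r_j:=\mu(a_j<|x_j|<a_j+b_j)=O\big(j^{-1}(\log j)^{-3/2}\big).$$
The functions $\lambda(e_j)$ are orthogonal, and $\|\lambda(e_j)\|_2^2=4\pi^2r_j/b_j^2=O(j^{-1}(\log j)^{5/2})$. This gives the Schatten property.

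For integer $t$, we have $e^{itg_j(x_j)}=1$ outside a set of measure $r_j$, and $\sum r_j<\infty$. So $u=\prod_je^{itg_j(x_j)}$ converges almost everywhere, and $t\lambda$ is pure gauge.

For any $t$, independence gives $\Gamma_k(t\lambda)=\prod_j\mathbb E\cos(t\Delta g_j)$, with factors in $(0,1]$. Consider the event that the $j$-th coordinate has modulus above $a_j+b_j$ at the vertex $X_0$, and at most $a_j$ at all other vertices. On it $\Delta g_j=2\pi$. By (3.1), its probability is at least $j^{-1}-r_j-2^kj^{-1-\kappa}$. For large $j$, the $j$-th factor is therefore at most $1-(1-\cos2\pi t)/(2j)$. The product vanishes when $t\notin\mathbb Z$.

Finally, $\lambda$ is not Hilbert–Schmidt, since otherwise $\Gamma_1(t\lambda)>0$ for all $t$ by Corollary 4.1.2. ∎

## V. Quasifree Representations

Until Theorem 5.5, $D$ is any nondegenerate symplectic space. Let
$$R=\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix}$$
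be the half-turn about $(1,1,1)$. It defines an involutive automorphism $\tau(W(\mathbf f))=W(R\mathbf f)$ of $\mathcal A(D^3)=\mathcal A(D)^{\otimes3}$. Every quasifree state satisfies $\varphi^{\otimes3}\circ\tau=\varphi^{\otimes3}$. We first prove a stable converse.

For finitely many modes, $\tau$ is implemented on $L^2(\mathbb R^N)^{\otimes3}$ by the change of variables $U_R$. For a unit vector $\psi$, put
$$\epsilon(\psi)=\inf_g\big(1-|\langle g,\psi\rangle|^2\big)^{1/2},$$
where $g$ runs over the Gaussian unit vectors. The next lemma is the local estimate of Girardi et al. [12], adapted to our $R$.

**Lemma 5.1.** *If $\epsilon(\psi)\le1/10$, then $\epsilon(\psi)\le\|U_R\psi^{\otimes3}-\psi^{\otimes3}\|$.*

*Proof.* In the Bargmann representation, Gaussian vectors are exponentials of polynomials of degree at most two. By Hurwitz's theorem, a nonzero weak limit of such vectors has the same form. So the infimum is attained.

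The third tensor power of a Gaussian unitary commutes with $U_R$, so we may assume that the infimum is attained at $\Omega$. Varying the linear and quadratic terms of the exponent shows that $P_1\psi=P_2\psi=0$. Up to a constant phase, then,
$$\psi=(1-\epsilon^2)^{1/2}\,\Omega+\xi,\qquad\|\xi\|=\epsilon=\epsilon(\psi),$$
where $\xi$ has at least three particles.

Let $\xi^{(j)}$ be the tensor product with $\xi$ in place $j$ and $\Omega$ in the other two places. Then $\langle\xi^{(i)},U_R\xi^{(j)}\rangle=\sum_mR_{ij}^{\,m}\|P_m\xi\|^2$. For $m\geq3$,
$$\sum_{i,j}R_{ij}^{\,m}=3\big(2(2/3)^m+(-1/3)^m\big)\le5/3 .$$
Therefore $\|(U_R-1)\sum_j\xi^{(j)}\|^2\ge\frac83\epsilon^2$. The terms of $\psi^{\otimes3}$ containing $\xi$ at least twice have total norm at most $\sqrt3\,\epsilon^2$. Hence
$$\|(U_R-1)\psi^{\otimes3}\|\ge(1-\epsilon^2)\sqrt{8/3}\;\epsilon-2\sqrt3\,\epsilon^2\ge\epsilon .\qquad∎$$

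**Proposition 5.2.** *Let $\omega$ be a regular state on $\mathcal A(D)$, and suppose that $\eta=\|\omega^{\otimes3}\circ\tau-\omega^{\otimes3}\|<1/100$. Then there is a quasifree state $\varphi$ with $\|\omega-\varphi\|\le2\sqrt\eta$.*

*Proof.* Suppose first that $D$ is finite-dimensional. Then $\omega$ is given by a density matrix $\rho$ on $L^2(\mathbb R^N)$, and the norm is the trace norm. Mix $\rho$ with the vacuum on a beam splitter and discard one output. This gives a trace-norm continuous path $\rho_t$, $0\le t\le1$, with
$$\operatorname{Tr}\rho_tW(f)=e^{-(1-t^2)\|f\|^2/4}\operatorname{Tr}\rho W(tf).$$
The third tensor power of this channel commutes with $\tau$, so $\|U_R\rho_t^{\otimes3}U_R^*-\rho_t^{\otimes3}\|_1\le\eta$.

Let $\psi_t\in L^2(\mathbb R^{2N})$ be the kernel of $\rho_t^{1/2}$. We use the Powers–Størmer inequality $\|A^{1/2}-B^{1/2}\|_{HS}^2\le\|A-B\|_1$ for positive trace class operators [21]. It shows that $\psi_t$ is continuous in $t$, and that
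$$\|U_R\psi_t^{\otimes3}-\psi_t^{\otimes3}\|\le\sqrt\eta ,$$
where $U_R$ now refers to $2N$ modes. By Lemma 5.1, $\epsilon(\psi_t)$ takes no value in $(\sqrt\eta,1/10]$. Since $\psi_0$ is Gaussian, $\epsilon(\psi_1)\le\sqrt\eta$. The state of $\psi_1$ is thus within $2\sqrt\eta$ of a Gaussian vector state. Restrict both states to the first $N$ modes.

In general we obtain, for each finite-dimensional nondegenerate $E\subset D$, a quasifree state on $\mathcal A(E)$ within $2\sqrt\eta<1/5$ of $\omega$. Let $l_E,s_E$ be its data, and fix $f$. By regularity, there is $t_0>0$ independent of $E\ni f$ such that
$$\big|e^{itl_E(f)-t^2s_E(f,f)/4}-1\big|<\tfrac25\qquad(|t|\le t_0).$$
So $l_E(f)$ and $s_E(f,f)$ are bounded uniformly in $E$. Their limits along a cofinal ultrafilter define the required state. ∎

Call a representation $\pi$ of $\mathcal A(D)$ *admissible* if $\pi(f)=e^{i\ell(f)}\hat\pi(f)$, where $\ell$ is linear and $\hat\pi$ is a regular factor representation over a symplectic space $\hat D\supset D$. Every regular factor representation is admissible, and by (2.2) so is every $\pi_\Lambda$.

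Put $\mathcal M=\pi(\mathcal A(D))''$. Conjugation by $\hat\pi(g)$, $g\in\hat D$, induces the automorphism
$$\beta_g(W(f))=e^{i\sigma(f,g)}W(f).$$
The only elements of $\mathcal M$ fixed by all $\beta_g$ are scalars, because they lie in the center of $\hat\pi(\mathcal A(\hat D))''$. The same holds for $\pi^{\otimes3}$.

**Lemma 5.3.** *An admissible representation $\pi$ and a quasifree representation $\pi_\varphi$ are either disjoint or quasi-equivalent.*

*Proof.* Let $l,s$ be the data of $\varphi$. Complete $D\otimes\mathbb C$, modulo null vectors, in the positive Hermitian form $s+i\sigma$. This gives a Hilbert space $\mathfrak h$ and a real-linear map $T:D\to\mathfrak h$ such that $\pi_\varphi(f)=e^{il(f)}W_{\mathfrak h}(Tf)$ on the Fock space over $\mathfrak h$. Put $\mathcal N=\pi_\varphi(\mathcal A(D))''$.

Let $Z\in\mathcal M$ and $Z'\in\mathcal N$ be the largest central projections on which the two representations are quasi-equivalent. Assume that they are nonzero.

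We claim that $\sigma(\cdot,g)$ is $s$-bounded on $D$ for every $g\in\hat D$. Otherwise, for each $t\ne0$ there are $f_n\in D$ with $Tf_n\to0$ and $e^{it\sigma(f_n,g)}=-1$. The operators $e^{-il(f_n)}\pi(f_n)$ then tend strongly to $1$ on the range of $Z$, and to $-1$ on its image under $\hat\pi(tg)$. These two subspaces are thus orthogonal for all $t\neq0$, which contradicts regularity.

So each $\beta_g$ is implemented in $\pi_\varphi$ by a Weyl operator. It follows that $Z$ and $Z'$ are invariant under the $\beta_g$, and therefore $Z=1$.

Let $\mathfrak k$ be the real subspace of those $\xi\in\mathfrak h$ for which $W_{\mathfrak h}(\xi)$ implements some $\beta_g$. If $\mathfrak k$ is dense, then $Z'=1$ by irreducibility of the Fock representation, and we are done.

Otherwise some $\xi_0\ne0$ is symplectically orthogonal to $\mathfrak k$. Taking $g=0$ shows that $\mathfrak k$ contains the symplectic complement of $TD$, so $\xi_0\in\overline{TD}$. The operators $W_{\mathfrak h}(t\xi_0)Z'$ then lie in $\mathcal NZ'\cong\mathcal M$ and are fixed by all $\beta_g$. They are therefore multiples of $Z'$. This is impossible, since a nonzero field operator in Fock space has no eigenvector. ∎

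We can now characterize the quasifree classes.

**Theorem 5.4.** *Let $\pi$ be a regular factor representation of $\mathcal A(D)$, or $\pi_\Lambda$ for an arbitrary $\Lambda\in\mathcal L_{CCR}$. Then $\pi$ is quasi-equivalent to a quasifree representation if and only if $\pi^{\otimes3}$ and $\pi^{\otimes3}\circ\tau$ are not disjoint.*

*Proof.* If $\pi$ is quasi-equivalent to $\pi_\varphi$, the state $\varphi^{\otimes3}$ is normal for both $\pi^{\otimes3}$ and $\pi^{\otimes3}\circ\tau$.

Conversely, suppose these two are not disjoint. Then there is a state $\chi$ such that $\chi$ and $\chi\circ\tau$ are both $\pi^{\otimes3}$-normal. Let $\omega$ be any $\pi$-normal state. We shall average $\omega$ until Proposition 5.2 applies.

For a finite-dimensional $E\subset\hat D$ and a centered Gaussian measure $\gamma$ on $E$, define a contraction on the $\pi^{\otimes3}$-normal functionals by
$$A\zeta=\int_{E^3}\zeta\circ\beta_{\mathbf g}\ d\gamma^{\otimes3}(\mathbf g).$$
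Only scalars are fixed by all $\beta_{\mathbf g}$. By the Hahn–Banach theorem, the differences $\zeta\circ\beta_{\mathbf g}-\zeta$ therefore span a norm-dense subspace of the normal functionals vanishing at $1$. If $\mathbf g\in E^3$, then $\|A(\zeta\circ\beta_{\mathbf g}-\zeta)\|\to0$ as $\gamma$, taken nondegenerate, is dilated to infinity. Hence $E$ and $\gamma$ can be chosen so that
$$\|A(\omega^{\otimes3}-\chi)\|<\tfrac1{200},\qquad\|A(\omega^{\otimes3}-\chi\circ\tau)\|<\tfrac1{200}.$$

Since $\gamma^{\otimes3}$ is $R$-invariant, $(A\chi)\circ\tau=A(\chi\circ\tau)$. Moreover $A\omega^{\otimes3}=\omega_1^{\otimes3}$, where $\omega_1=\int\omega\circ\beta_g\,d\gamma(g)$ is $\pi$-normal. Thus
$$\|\omega_1^{\otimes3}\circ\tau-\omega_1^{\otimes3}\|<\tfrac1{100}.$$
Proposition 5.2 gives a quasifree $\varphi$ with $\|\omega_1-\varphi\|<2$. So $\pi$ and $\pi_\varphi$ are not disjoint, and Lemma 5.3 completes the proof. ∎

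The criterion can be written in finite-dimensional terms. Take any faithful density matrix on $L^2(Q,d\mu)$. For finite-dimensional nondegenerate $E\subset D$, let $\rho_E$ be the density matrix of the state which it induces on $\mathcal A(E)$ through $\pi_\Lambda$. Two states are at distance $2$ exactly when their supports are orthogonal. Hence $\pi_\Lambda$ is quasi-equivalent to some quasifree representation if and only if
$$\sup_E\big\|U_R\,\rho_E^{\otimes3}\,U_R^*-\rho_E^{\otimes3}\big\|_1<2 .$$
Likewise, by Lemma 5.3, it is quasi-equivalent to a prescribed $\pi_\varphi$ if and only if $\sup_E\|\rho_E-\rho_E^\varphi\|_1<2$, where $\rho_E^\varphi$ is the density matrix of $\varphi$ on $\mathcal A(E)$.

For irreducible representations the answer is again given by Definition 2.1.

**Theorem 5.5.** *Let $\Lambda\in\mathcal L_{CCR}$. If $\Gamma_3(\Lambda)>0$, then $\pi_\Lambda$ is quasi-equivalent to a quasifree representation. If $\pi_\Lambda$ is irreducible, the converse holds.*

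*Proof.* If $\Gamma_3(\Lambda)>0$, Theorem 4.2.3 allows us to assume that $\Lambda$ has degree at most one. The state of $\Omega$ is then quasifree, and Lemma 5.3 applies.

For the converse, suppose first that a unit vector $\psi$ induces a quasifree state in $\hat\pi_\lambda$, with data $l,s$ on $\hat D$. The measure $\nu=|\psi|^2\mu$ is Gaussian and absolutely continuous with respect to $\mu$. By the Feldman–Hájek theorem [5], it is equivalent to $\mu$, and its covariance defines an equivalent norm on $V$. In particular $\psi\ne0$ almost everywhere.

For $h\in D_0$, put $K_h=\bar\psi\cdot\hat\pi_\lambda(Jh)\psi\in L^1$. The Weyl relations give
$$\int e^{ix(v)}K_h\,d\mu=c\,e^{-i\langle v,h\rangle/2-s(v,Jh)/2}\int e^{ix(v)}\,d\nu\qquad(v\in V),$$
with $c\ne0$. The exponent is bounded and linear in $v$. Comparing Fourier transforms, we get $K_h\mu=c'e^{x(a)+ix(b)}\nu$ for some $a,b\in V$.

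With $u=\bar\psi/|\psi|$ and $h\in F$, we have $K_h/|K_h|=(\bar uu_F)(\cdot+h)/(\bar uu_F)$. This quotient therefore lies in $e^{i\mathcal P_1}$, and Lemma 4.2.1 gives $\Gamma_3(\lambda)>0$.

Now let $\pi_\Lambda$ be irreducible and quasi-equivalent to $\pi_\varphi$, and let $\rho$ be the density matrix of $\varphi$ on $L^2(Q,d\mu)$. The irreducible representations $\pi_\Lambda^{\otimes3}$ and $\pi_\Lambda^{\otimes3}\circ\tau$ share the normal state $\varphi^{\otimes3}$. So $\tau$ is implemented by a unitary $U$, which commutes with $\rho^{\otimes3}$. As in the proof of Theorem 4.2.3,
$$Ue^{ix(\mathbf v)}U^*=e^{i\langle\mathbf a,\mathbf v\rangle}e^{ix(R\mathbf v)}\qquad(\mathbf v\in V^3)$$
for some $\mathbf a\in V^3$.

Permutations of the three factors commute with $R$, hence with $U$ up to scalars. So $\mathbf a$ has three equal entries, and $R\mathbf a=\mathbf a$. Since $U^2$ is a scalar, also $\mathbf a+R\mathbf a=0$. Thus $\mathbf a=0$. As $\hat D=D+V$ and $\sum_j\ell(f_j)$ is $R$-invariant, $U$ implements $\tau$ in $\hat\pi_\lambda^{\otimes3}$ as well.

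Let $\psi\in L^2(Q\times Q)$ be the kernel of $\rho^{1/2}$. Its state in the representation belonging to the form $\lambda\oplus(-\lambda)$ has characteristic function
$$(v+Jh,\ v'+Jh')\longmapsto\operatorname{Tr}\big(\rho^{1/2}\,\hat\pi_\lambda(v+Jh)\,\rho^{1/2}\,\hat\pi_\lambda(-v'+Jh')^*\big).$$
The third tensor power of this state is $\tau$-invariant, because $U$ commutes with $(\rho^{1/2})^{\otimes3}$. The state is therefore quasifree, by Proposition 5.2 with $\eta=0$. The case already treated now gives
$$0<\Gamma_3(\lambda\oplus(-\lambda))=\Gamma_3(\lambda)^2 .\qquad∎$$

Combining this with Theorem 4.2.3 and Corollary 4.1.2 gives the extension of [11, Theorem 5.10]. Neither finite degree nor irreducibility of $\pi_{P_1\Lambda}$ is required.

**Corollary 5.6.** *Let $\pi_\Lambda$ be irreducible, and let $\pi$ be a quasifree representation of $\mathcal A(D)$. They are quasi-equivalent if and only if the following conditions hold.*

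(i) *$\Gamma_3(\Lambda)>0$.*

(ii) *$\pi$ is quasi-equivalent to $\pi_{\Lambda'}$, where $\Lambda'$ is the transformation of degree at most one supplied by Theorem 4.2.3.*

*If $\Lambda$ has finite degree, (i) says that $(1-P_0-P_1)\lambda$ is Hilbert–Schmidt, and one may take $\Lambda'=(P_0+P_1)\Lambda$.*

Condition (ii) compares two quasifree classes, and is decided by [3]. We close by showing that irreducibility cannot be omitted from Theorem 5.5, so that Theorem 5.4 is needed in general.

**Proposition 5.7.** *There is a $\Lambda\in\mathcal L_{CCR}$ of degree two such that $\Gamma_3(\Lambda)=0$, although $\pi_\Lambda$ is quasi-equivalent to a quasifree representation.*

*Proof.* Let $D_0$ be the span of an orthonormal basis $(e_j)_{j\ge1}$ of $V$, and put $\psi_n=\exp(\frac i3\sum_{j\le n}x_j^3)$. As $b\to0$ in $V$, the operator $\Phi(e_n+Jb)$ tends to $x_n$ in the strong resolvent sense. So we can choose $s_n\ge n$ such that
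$$\big\|e^{i\Phi(e_n+Jb)^3/3}\,\psi_{n-1}-\psi_n\big\|\le2^{-n}\qquad\text{whenever }\|b\|\le2/s_n .\tag{5.1}$$

Let $B$ be the self-adjoint operator with $Be_j=s_je_j$. By a theorem of von Neumann [10, Theorem 3.6], there is an orthogonal operator $O$ with $O\operatorname{dom}B\cap\operatorname{dom}B=\{0\}$. Put $M=\frac12B^{-1}O^*$ and
$$D=\{MBh+Jh:\ h\in D_0\}.$$
If $a+Jb$ is orthogonal to $D$, then $M^*a\in\operatorname{dom}B$. This forces $a=0$, and then $b=0$. So $D$ is dense in $H$.

For $0\le n\le\infty$, define $\Lambda_n$ on $D$ by $\ell=0$ and
$$\lambda_n(h)=x(Bh)+\sum_{j\le n}\langle h,e_j\rangle\,x_j^2 .$$
Let $\omega_n$ be the state of $\Omega$ in $\pi_{\Lambda_n}$. The state $\omega_0$ is quasifree. For finite $n$, $\omega_n$ is the state of $\psi_n$ in $\pi_{\Lambda_0}$, whose field operators are $\Phi((1+M)Bh+Jh)$.

These field operators commute with $\Phi(e_n+Jb_n)$, where $b_n=s_n^{-1}(1+M^*)^{-1}e_n$. Since $\|b_n\|\le2/s_n$, (5.1) gives $\|\omega_n-\omega_{n-1}\|\le2^{1-n}$. On each Weyl operator, $\omega_n$ equals $\omega_\infty$ for large $n$. So $\omega_\infty$ is the norm limit of the $\omega_n$, and is $\pi_{\Lambda_0}$-normal.

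By Lemma 5.3, first $\pi_{\Lambda_0}$ and then $\pi_{\Lambda_\infty}$ is quasi-equivalent to the GNS representation of $\omega_0$. On the other hand, $P_2\lambda_\infty(e_j)=\,:\!x_j^2\!:$, so $P_2\lambda_\infty$ is not Hilbert–Schmidt. Corollary 4.1.2 gives $\Gamma_3(\Lambda_\infty)=0$. ∎
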